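\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MT}{\mathcal{M}_T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Low}{\mathsf{L}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qstn}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Realizable Lyapunov Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a homeomorphism of a compact metric space $X$. A continuous cocycle $A\colon X\to\GL(d,\R)$ assigns to every invariant probability measure an ordered vector of Lyapunov exponents. This assignment is affine, its partial sums are upper semicontinuous, and its total sum is continuous. We prove that there are no other restrictions, in any dimension $d$, if $T$ is expansive, or minimal, or aperiodic on a finite-dimensional space. As an application, a finite set of ordered vectors is the set of Lyapunov vectors of the ergodic measures, for some continuous cocycle over a given transitive Anosov diffeomorphism, if and only if it has a least element for majorization.
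\end{abstract}

\maketitle

\section{Introduction}

Let $T\colon X\to X$ be a homeomorphism of a compact metric space, and let $\MT$ be the space of its invariant probability measures, with the weak-$\star$ topology. A continuous map $A\colon X\to\GL(d,\R)$ is called a \emph{cocycle}, and we write $A^{(n)}(x)=A(T^{n-1}x)\cdots A(x)$. Its \emph{Lyapunov exponents} with respect to $\mu\in\MT$ are determined by
\[
\lambda_1(A,\mu)+\dots+\lambda_j(A,\mu)=\inf_{n\ge1}\frac1n\int\log\|{\wedge^j}A^{(n)}\|\dd\mu\qquad(1\le j\le d),
\]
where the infimum is also a limit. The vector $\lambda(A,\mu)$ of exponents belongs to the chamber $\mathfrak a^+=\{v\in\R^d: v_1\ge\dots\ge v_d\}$. We call the map $\lambda(A,\cdot)$ the \emph{Lyapunov spectrum} of $A$.

Say that a map $\lambda\colon\MT\to\mathfrak a^+$ is \emph{admissible} if it is affine, the sums $\Lambda_j=\lambda_1+\dots+\lambda_j$ are upper semicontinuous, and $\Lambda_d$ is continuous. The formula above shows that every Lyapunov spectrum is admissible. The \emph{realization problem} asks which admissible maps occur over a given $T$. It is the problem of flexibility of Lyapunov exponents \cite{BKR}, posed for linear cocycles and for all invariant measures at once. The analogous problem for entropy, where one may choose the dynamics, was solved by Downarowicz and Serafin \cite{DS}.

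The commutative case is the theory of the rotation sets $R(F)=\{\int F\dd\mu:\mu\in\MT\}$ of potentials $F\in C(X,\R^d)$; see \cite{B} for the analogy. Kucherenko and Wolf \cite{KW} realized every convex body as a rotation set over a subshift of finite type. Pavez-Molina \cite{P} extended this to all non-uniquely ergodic systems with dense periodic measures, and proved that $R$ is an open map. For matrices, Breuillard and Sert \cite{BS} realized convex bodies in the chamber as joint spectra. These results prescribe a convex set, not the vector attached to each measure.

The difficulty in the realization problem is that admissible maps can be very discontinuous. For H\"older cocycles over hyperbolic systems there are further restrictions: Kalinin \cite{K} proved that the exponents of every ergodic measure are approximated by those of periodic orbits. Backes, Lemos and Rocha \cite{BLR} recently extended this to continuous cocycles with invariant holonomies. In the other direction, Avila and Damanik \cite{AD} answered a question of Walters \cite{W} by constructing non-uniform cocycles over every uniquely ergodic homeomorphism with non-atomic measure. Bochi constructed continuous cocycles with exotic spectra, including one for which periodic approximation fails; see \cite{B2} and the discussion in \cite{BLR}. These constructions concern $2\times2$ matrices and particular spectra. We solve the problem in all dimensions, for a large class of homeomorphisms.

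\begin{thm}\label{main}
Suppose that one of the following conditions holds:
\begin{enumerate}
\item $T$ is expansive;
\item $T$ has no periodic points and $X$ has finite topological dimension;
\item $T$ is minimal.
\end{enumerate}
Then, for every $d\ge1$, a map $\lambda\colon\MT\to\mathfrak a^+$ is the Lyapunov spectrum of a continuous cocycle $A\colon X\to\GL(d,\R)$ if and only if it is admissible. If $\Lambda_d=0$, then $A$ can be taken with values in $\SL(d,\R)$.
\end{thm}

The first condition covers all two-sided subshifts and all Anosov diffeomorphisms. Some hypothesis on $T$ is necessary: see Section~\ref{further}.

For example, the entropy function of an expansive homeomorphism is the top exponent of an $\SL(2,\R)$-cocycle. Likewise, if the growth rate of a subadditive sequence of continuous functions is bounded below on $\MT$, then it is the top exponent of a $\GL(2,\R)$-cocycle. This is a subadditive counterpart of Cuneo's theorem on asymptotically additive sequences \cite{C}.

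The theorem also gives information on the \emph{Lyapunov set}
\[
S(A)=\{\lambda(A,\mu):\mu\text{ is ergodic}\}.
\]
The \emph{majorization} order on $\mathfrak a^+$ is defined by $v\preceq w$ if $v_1+\dots+v_j\le w_1+\dots+w_j$ for all $j$, with equality for $j=d$.

\begin{coro}\label{sets}
Let $T$ be as in Theorem~\ref{main} and not uniquely ergodic, and suppose that the ergodic measures are dense in $\MT$. Then every compact set $S\subset\mathfrak a^+$ with a least element is the Lyapunov set of a continuous cocycle. Conversely, a Lyapunov set which is compact and countable has a least element.
\end{coro}

This applies to transitive Anosov diffeomorphisms and to infinite transitive subshifts of finite type.

\begin{proof}[Proof of Corollary~\ref{sets}]
The ergodic measures form a dense $G_\delta$ subset of the perfect space $\MT$, so they contain a Cantor set $\mathcal K$. Let $v$ be the least element of $S$. Let $\theta\colon\MT\to S$ map $\mathcal K$ continuously onto $S$ and equal $v$ elsewhere. Put $\lambda(\mu)=\int\theta\dd\tau_\mu$, where $\tau_\mu$ is the ergodic decomposition of $\mu$. This map is affine, has constant total sum, and sends the ergodic measures onto $S$.

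The function $f_j=\sum_{i\le j}(\theta_i-v_i)$ is nonnegative and upper semicontinuous, and it vanishes outside $\mathcal K$. If $\mu_n\to\mu$ and $\tau_{\mu_n}\to\tau$, then $\tau$ has barycenter $\mu$, so $\tau_\mu=\int\tau_\nu\dd\tau(\nu)\ge\tau|_{\mathcal K}$. Hence
\[
\limsup_n\int f_j\dd\tau_{\mu_n}\le\int f_j\dd\tau\le\int f_j\dd\tau_\mu .
\]
Thus $\lambda$ is admissible, and Theorem~\ref{main} applies.

Conversely, suppose that $S(A)$ is compact and countable. Then so is the set $S_j$ of values of $\Lambda_j$ on ergodic measures. By semicontinuity and density, the infimum of $\Lambda_j$ over any nonempty open set lies in $S_j$. So the lower semicontinuous envelope of $\Lambda_j$ takes values in $S_j$. This envelope is convex and lower semicontinuous, hence continuous on segments, hence equal to a constant $c_j$. Therefore $\Lambda_j\ge c_j$, with equality on the residual set of continuity points of $\Lambda_j$. In particular $\Lambda_d$ is constant. An ergodic measure lying in these $d$ residual sets gives a least element of $S(A)$.
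\end{proof}

The proof of Theorem~\ref{main} follows the scheme of \cite{P}. There, Birkhoff averaging turns conditions on all invariant measures into pointwise conditions, the potential is modified near selected orbits, and iteration gives a Cauchy sequence whose limit attains the target exactly. The sequence is Cauchy because the distance to the target decays geometrically. Our target is discontinuous, so this distance need not tend to zero uniformly on $\MT$. The main new step, Proposition~\ref{lock}, creates an open set where all later modifications of the cocycle are small, however much they change the exponents. The underlying mechanism, lowering an exponent by pushing a fast direction towards a slow one, goes back to Millionshchikov, Ma\~n\'e, and Bochi and Viana \cite{BV}.

\section{Preliminaries}

For $g\in C(X)$ we write $g^{(n)}=g+g\circ T+\dots+g\circ T^{n-1}$. Two functions are \emph{cohomologous} if their difference is $h\circ T-h$ with $h\in C(X)$. In particular, $g$ is cohomologous to $g\circ T^n$ and to $\frac1ng^{(n)}$. Inequalities between vectors are understood coordinatewise, and matrices carry the Euclidean operator norm.

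We use three known results.
\begin{itemize}
\item A compact metric space with an expansive homeomorphism has finite dimension \cite{M}.
\item A continuous map from a compact metric space of dimension at most $D$ to $\R^{D+1}$ is a uniform limit of continuous maps that omit the origin \cite[Chapter~VI]{HW}.
\item Consider a triangular measurable cocycle, bounded and with bounded inverse, over an ergodic system. Its exponents are the integrals of the logarithms of the moduli of its diagonal entries, arranged in nonincreasing order (see \cite{FK}, applied to exterior powers).
\end{itemize}

For an open set $W\subset X$, let $K(W)=\bigcap_{n\in\Z}T^n(X\setminus W)$. This compact invariant set carries every $\mu\in\MT$ with $\mu(W)=0$. Call $W$ \emph{sweeping} if $K(W)$ is finite. A \emph{marker} is a closed set $Z$ such that the sets $T^nZ$, $n\in\Z$, are pairwise disjoint and every open neighbourhood of $Z$ is sweeping.

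The hypothesis on $T$ enters only through the next lemma. Its proof combines Krieger's marker argument \cite{Kr} with general position as in \cite{Ku}.

\begin{lemma}\label{marker}
If $T$ is as in Theorem~\ref{main}, then it has a marker.
\end{lemma}

\begin{proof}
If $X$ is finite, take $Z=\emptyset$. If $T$ is minimal and $X$ is infinite, take a single point. In the remaining cases $D=\dim X$ is finite. Let $H$ be the set of points whose $\alpha$- and $\omega$-limit sets are both finite. We first check three facts.

(a) \emph{$H$ is countable.} If there are no periodic points, $H$ is empty. Otherwise let $c$ be an expansivity constant. There are countably many periodic points. For each $x\in H$ there are periodic points $y,y'$ and an integer $n_0$ such that
\[
\operatorname{dist}(T^nx,T^ny)\le c/2,\qquad \operatorname{dist}(T^{-n}x,T^{-n}y')\le c/2\qquad(n\ge n_0).
\]
Distinct points with the same data $(y,y',n_0)$ are $c$-separated at some time $|n|<n_0$. So there are only finitely many of them.

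(b) \emph{Every sweeping set $W$ contains the closure of a sweeping set.} Exhaust $W$ by increasing open sets $W_s$ with $\overline{W_s}\subset W$. The sets $K(W_s)$ decrease to the finite set $K(W)$. Either this set is empty or, by expansiveness, it is the largest invariant subset of some neighbourhood of itself. Hence $K(W_s)=K(W)$ for large $s$.

(c) Call a set \emph{thin} if it is disjoint from $H$ and meets each orbit in finitely many points. \emph{Every point has arbitrarily small open neighbourhoods with thin boundary.} Let $B$ be a closed set and let $n_0,\dots,n_D$ be integers such that the sets $T^{n_i}B$ are pairwise disjoint. The functions $h\in C(X)$ for which $(h\circ T^{n_0},\dots,h\circ T^{n_D})$ has no zero on $B$ form an open set. It is dense by the approximation result above and Tietze's theorem. Let $B$ range over the closures of a countable base, and require also $h(x)\ne0$ for each $x\in H$. By Baire's theorem, $\{h=0\}$ is thin for a dense set of $h$. Choose such an $h$ close to a function which equals $1$ at the given point and $-1$ outside a small ball, and take $\{h>0\}$.

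Now let $W$ be sweeping and $N\ge1$. Removing from $W$ the finitely many points of period at most $N$ leaves a sweeping set, which by (b) contains the closure of a sweeping set $W'$. Cover $\overline{W'}$ by open sets $U_1,\dots,U_s\subset W$ with thin boundaries and with $U_a\cap T^nU_a=\emptyset$ for $1\le n\le N$. Define inductively
\[
V_a=U_a\setminus\bigcup_{b<a}\ \bigcup_{|n|\le N}T^n\overline{V_b},\qquad V=V_1\cup\dots\cup V_s .
\]
Then $V\cap T^nV=\emptyset$ for $1\le n\le N$. The set $E=\bigcup_b\bigcup_{|n|\le N}T^n\partial V_b$ is thin, and the orbit of every point of $W'\setminus E$ meets $V$. An orbit contained in $H$ avoids $E$. Any other orbit meets $W'$ in infinitely many points, since otherwise its limit sets would lie in $K(W')$; so it meets $W'\setminus E$. Thus $K(V)\subset K(W')$, and $V$ is sweeping.

Repeating this construction and using (b), we get sweeping sets $W_N$ such that $\overline{W_{N+1}}\subset W_N$ and $W_N\cap T^nW_N=\emptyset$ for $1\le n\le N$. Every neighbourhood of $Z=\bigcap_N\overline{W_N}$ contains some $W_N$, so $Z$ is a marker.
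\end{proof}

\section{Localized Ma\~n\'e Lemma}

We start from the scalar case of the approximate Ma\~n\'e lemma \cite[Lemma~3.1]{P}.

\begin{lemma}\label{mane}
Let $Y\subset X$ be compact and invariant, and let $g\in C(X)$. If $\int g\dd\mu<c$ for every $\mu\in\MT$ carried by $Y$, then $\frac1ng^{(n)}<c$ on $Y$ for all large $n$.
\end{lemma}

In particular, if $b$ is positive and continuous and $\int\log b\dd\mu<0$ for all $\mu\in\MT$, then the products $\prod_{k=0}^{n-1}b\circ T^k$ decay exponentially, uniformly on $X$.

The first consequence allows us to concentrate a function on a given open set.

\begin{lemma}\label{local}
Let $W\subset X$ be open, $\varepsilon>0$ and $g\in C(X)$. Suppose that $\int g\dd\mu>0$ for all $\mu\in\MT$, and that $\int g\dd\mu<\varepsilon$ whenever $\mu(W)=0$. Then $g$ is cohomologous to a continuous function $\varphi\ge0$ with $\varphi\le\varepsilon$ outside $W$.
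\end{lemma}

\begin{proof}
Replacing $g$ by a Birkhoff average, we may assume by Lemma~\ref{mane} that $g>0$ on $X$ and $g<\varepsilon$ on $K(W)$. The compact set $\{g\ge\varepsilon\}$ is then covered by finitely many sets $T^nW$. With a partition of unity, write $\max(g-\varepsilon,0)$ as a finite sum of continuous functions $g_n\ge0$, where $g_n$ vanishes outside $T^nW$. Take $\varphi=\min(g,\varepsilon)+\sum_ng_n\circ T^n$.
\end{proof}

The same averaging gives a form of Lazar's affine selection theorem \cite{L}.

\begin{lemma}\label{select}
Let $\Gamma$ be a convex, relatively open subset of $\MT\times\R^r$ which projects onto $\MT$. Then there is $F\in C(X,\R^r)$ such that $(\mu,\int F\dd\mu)\in\Gamma$ for all $\mu\in\MT$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of all probability measures on $X$. Choose finitely many closed convex sets $C_a\subset\mathcal P$, whose interiors cover $\MT$, and vectors $z_a$ with $(C_a\cap\MT)\times\{z_a\}\subset\Gamma$. Choose continuous functions $\theta_a\ge0$ on $\mathcal P$, vanishing outside $C_a$, whose sum equals $1$ on $\MT$. Let $\mathcal E_n(x)$ be the empirical measure of $x,\dots,T^{n-1}x$, and put
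\[
F_n(x)=\sum_a\theta_a(\mathcal E_n(x))\,z_a .
\]

Suppose that for each $n$ there is $\mu_n\in\MT$ with $(\mu_n,\int F_n\dd\mu_n)\notin\Gamma$. The measure $(\mathcal E_n)_*\mu_n$ on $\mathcal P$ has barycenter $\mu_n$. Along a subsequence these measures converge to some $\tau$. It is carried by $\MT$, because $|\int(g\circ T-g)\dd\mathcal E_n(x)|\le2\|g\|_\infty/n$ for every $g\in C(X)$. Put $c_a=\int\theta_a\dd\tau$. When $c_a>0$, let $\nu_a\in C_a\cap\MT$ be the barycenter of $\theta_a\tau/c_a$. Along the subsequence,
\[
\Big(\mu_n,\int F_n\dd\mu_n\Big)\longrightarrow\sum_{c_a>0}c_a(\nu_a,z_a)\in\Gamma .
\]
This contradicts the openness of $\Gamma$.
\end{proof}

A vector $z\in\R^{d-1}$ is \emph{strictly concave} if its \emph{gaps} $2z_j-z_{j-1}-z_{j+1}$, $1\le j<d$, are positive. Here $z_0=z_d=0$.

\begin{lemma}\label{approx}
Let $\lambda$ be admissible.
\begin{enumerate}
\item There is $g\in C(X)$ with $\Lambda_d(\mu)=\int g\dd\mu$ for all $\mu\in\MT$.
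\item Suppose that $d\ge2$ and $\Lambda_d=0$, and put $\Lambda=(\Lambda_1,\dots,\Lambda_{d-1})$. There are $F^n\in C(X,\R^{d-1})$, $n\ge0$, such that for every $\mu\in\MT$ the vectors $\ell^n(\mu)=\int F^n\dd\mu$ are strictly concave and decrease strictly to $\Lambda(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is well known. Lemma~\ref{select} gives functions $g_n$ with $|\int g_n\dd\mu-\Lambda_d(\mu)|<2^{-n}$ for all $\mu$. By Lemma~\ref{mane}, $g_{n+1}-g_n$ is cohomologous to a function $h_n$ with $\|h_n\|_\infty<2^{1-n}$. Take $g=g_0+\sum_{n\ge0}h_n$.

For (2), apply the Hahn--Banach theorem to the closed convex hypograph of $\Lambda_j$. Since $C(X)$ is separable, we obtain functions $g_{j,n}$ such that, for every $\mu$, the numbers $\int g_{j,n}\dd\mu$ exceed $\Lambda_j(\mu)$ and have infimum $\Lambda_j(\mu)$. Define $F^n$ inductively by applying Lemma~\ref{select} to the set of pairs $(\mu,z)$ such that $z$ is strictly concave and
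\[
\Lambda_j(\mu)<z_j<\min\Big\{\ell^{n-1}_j(\mu),\int g_{j,n}\dd\mu\Big\}\qquad(1\le j<d),
\]
where $\ell^{-1}_j=+\infty$. This set is convex and open. It projects onto $\MT$, as one sees by taking $z_j=\Lambda_j(\mu)+\varepsilon j(d-j)$ with $\varepsilon>0$ small.
\end{proof}

\section{Proof of the main result}

From now on $d\ge2$ and $Z$ is a marker. We introduce an elementary modification of cocycles, use it in two different ways, and then alternate between the two.

\subsection{Moves}
Let $\Low$ be the group of lower triangular unipotent $d\times d$ matrices. The map $\chi(g)=\sum_jg_{j+1,j}$ is a homomorphism from $\Low$ to $\R$. With $E_{ij}$ denoting the matrix units, put
\[
y_i(t)=I+tE_{i+1,i},\qquad J(m)=\diag(m_1,\dots,m_d)-\sum_{j<d}E_{j,j+1}
\]
for $1\le i<d$, $t\in\R$ and $m\in(0,\infty)^d$. For $0\le t<m_i$ define
\begin{equation}\label{update}
t^*=\frac{m_{i+1}t}{m_i-t},\qquad m'=m-te_i+t^*e_{i+1}\in(0,\infty)^d .
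\end{equation}
Direct multiplication gives
\begin{equation}\label{swap}
J(m)\,y_i(t)=y_i(t^*)\,J(m'),\qquad m_i'm_{i+1}'=m_im_{i+1}.
\end{equation}
This refactorization is classical in the theory of total positivity; see \cite{Lu,LP}.

A \emph{state} is a pair $\sigma=(m,u)$ of continuous maps $m\colon X\to(0,\infty)^d$ and $u\colon X\to\Low$ with $m_1\cdots m_d=1$. It determines an $\SL(d,\R)$-cocycle $A_\sigma$ and vectors $\ell(\sigma,\mu)\in\R^{d-1}$ by
\[
A_\sigma(x)=u(Tx)\,J(m(x))\,u(x)^{-1},\qquad \ell_j(\sigma,\mu)=\int\log(m_1\cdots m_j)\dd\mu .
\]
The gaps of $\ell(\sigma,\mu)$ are the numbers $\int\log(m_j/m_{j+1})\dd\mu$. The state is \emph{separated} if they are positive for every $\mu\in\MT$.

Let $t\in C(X)$ satisfy $0\le t<m_i$. The \emph{move} with \emph{index} $i$ and \emph{parameter} $t$ replaces $\sigma$ by $\sigma'=(m',u\,y_i(t))$, where \eqref{update} is applied pointwise. It does not increase $\ell_i$, and it leaves the other $\ell_j$ unchanged. Its \emph{defect} is the function
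\[
\delta=t\circ T-t^*,
\]
and its \emph{loss} is the number $\|\max(-\delta,0)\|_\infty$. By \eqref{swap},
\begin{equation}\label{change}
A_{\sigma'}(x)=u(Tx)\,y_i(\delta(x))\,J(m(x))\,u(x)^{-1}.
\end{equation}

Fix an initial state $\sigma_0=(m^0,I)$. A \emph{chain} is a finite or infinite sequence of moves, starting at $\sigma_0$, whose losses add up to at most $1$.

\begin{lemma}\label{bounds}
There are constants $M,C\ge1$, depending only on $\sigma_0$, such that every state and every move of every chain satisfy
\[
M^{-1}\le m_j\le M,\qquad 0\le\chi(u)\le M,\qquad\|u^{\pm1}\|\le e^M,
\]
\[
\|A_{\sigma'}(x)-A_\sigma(x)\|\le C|\delta(x)| .
\]
Along an infinite chain, $m$ and $u$ converge pointwise.
\end{lemma}

\begin{proof}
Let $a_j$ and $b_j$ be the sums of $t$ and of $t^*$ over the moves of index $j$ made so far, with $a_d=b_0=0$. Then
\[
0<m_j=m^0_j-a_j+b_{j-1},\qquad b_j\le a_j\circ T+1 .
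\]
So $a_j$ and $m_j$ are at most $m_j^0+b_{j-1}$, and induction on $j$ bounds $a_j$, $b_j$ and $m_j$ from above. The relation $m_1\cdots m_d=1$ bounds $m_j$ from below. We have $\chi(u)=\sum_ja_j$, and $\|u^{\pm1}\|\le e^{\chi(u)}$ because $\|y_i(t)^{\pm1}\|\le e^t$. The estimate for the cocycles follows from \eqref{change}. Finally, $a_j$ and $b_j$ increase along the chain. Hence $m(x)$ converges, and the product defining $u(x)$ converges absolutely.
\end{proof}

\subsection{Lowering the exponents}
One move suffices to lower $\ell_i$ by a prescribed amount for all measures simultaneously.

\begin{lemma}\label{lower}
Let $\sigma$ be a state and let $\varphi\ge0$ be continuous, with $\int\varphi\dd\mu<\int\log(m_i/m_{i+1})\dd\mu$ for all $\mu\in\MT$. Then there is a move of index $i$ such that
\[
\ell_i(\sigma',\mu)=\ell_i(\sigma,\mu)-\int\varphi\dd\mu\quad(\mu\in\MT),\qquad 0\le\delta\le(m_i\varphi)\circ T .
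\]
\end{lemma}

\begin{proof}
Write $p=m_i$ and $q=m_{i+1}$. By Lemma~\ref{mane}, the series
\[
G=\sum_{n\ge0}\frac1{p\circ T^n}\prod_{k=0}^{n-1}\frac qp\circ T^k
\]
converges uniformly. It satisfies $pG=1+q\,(G\circ T)$. Put
\[
\rho=\frac{q\,(G\circ T)}{pG}=1-\frac1{pG}\in(0,1).
\]
Since $\log\rho$ is cohomologous to $\log(q/p)$, the function $\varphi\circ T+\log\rho$ has negative integral for every $\mu\in\MT$. So the series
\[
\xi=\sum_{n\ge0}\big((e^\varphi-1)\circ T^{-n}\big)\prod_{k=1}^n\big(e^{\varphi\circ T}\rho\big)\circ T^{-k}
\]
also converges uniformly. Its sum is nonnegative and satisfies
\[
1+\xi\circ T=e^{\varphi\circ T}(1+\rho\xi).
\]
Take $t=\xi/(G(1+\xi))$. Then $0\le t<1/G<p$, and
\[
m_i'=p-t=p\,\frac{1+\rho\xi}{1+\xi}=p\,e^{-\varphi\circ T}\,\frac{1+\xi\circ T}{1+\xi}.
\]
This gives the formula for $\ell_i$. Moreover,
\[
t^*=\frac{\rho\xi}{(G\circ T)(1+\rho\xi)},\qquad
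\delta=\frac{1-e^{-\varphi\circ T}}{(G\circ T)(1+\rho\xi)} .
\]
The bounds on $\delta$ follow, since $1/G<p$.
\end{proof}

\begin{prop}\label{lowerall}
Let $\sigma$ be a separated state at the end of a finite chain. Let $\varphi=(\varphi_1,\dots,\varphi_{d-1})\ge0$ be continuous, and suppose that $\ell(\sigma,\mu)-\int\varphi\dd\mu$ is strictly concave for all $\mu\in\MT$. Then finitely many moves with nonnegative defects lead to a state $\sigma'$ with
\[
\ell(\sigma',\mu)=\ell(\sigma,\mu)-\int\varphi\dd\mu\qquad(\mu\in\MT).
\]
The sum of their defects is at most $M\sum_j\varphi_j\circ T$.
\end{prop}

\begin{proof}
By compactness, the gaps of the vectors $\ell(\sigma,\mu)-s\int\varphi\dd\mu$, with $s\in[0,1]$ and $\mu\in\MT$, are bounded below by some $c>0$. Choose $n$ with $\max_j\|\varphi_j\|_\infty/n<c/5$. Apply Lemma~\ref{lower} to $\varphi_1/n,\dots,\varphi_{d-1}/n$, with indices $1,\dots,d-1$, and repeat this round $n$ times. Each intermediate vector is within $c/5$, in every coordinate, of one of the vectors above. Its gaps therefore exceed $c/5$, and the lemma applies at every step. The moves have no loss, so they extend the chain, and $m_j\le M$ throughout.
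\end{proof}

\subsection{Pulling back words}
A \emph{word} is a finite sequence $w=((i_1,s_1),\dots,(i_r,s_r))$ with $1\le i_a<d$ and $s_a\ge0$. Its \emph{matrix} and its \emph{weight} are
\[
[w]=y_{i_1}(s_1)\cdots y_{i_r}(s_r),\qquad |w|=s_1+\dots+s_r=\chi([w]).
\]
Note that $\|[w]\|\le e^{|w|}$. Let $|w|_j$ be the sum of the parameters of index $j$, with $|w|_0=0$.

Given $m\in(0,\infty)^d$, an index $i$ and $s\ge0$, the number $t=m_is/(m_{i+1}+s)$ lies in $[0,m_i)$ and satisfies $t^*=s$. Replace each parameter $s_a$ of $w$ in turn by this number, updating $m$ by \eqref{update} after each letter. We obtain a word $\pi_m(w)$ with the same indices. Its parameters depend continuously on $m$ and on the $s_a$, and they vanish when the $s_a$ do. If $\widetilde m$ is the final vector, then
\begin{equation}\label{pull}
J(m)\,[\pi_m(w)]=[w]\,J(\widetilde m),\qquad 0<\widetilde m_j=m_j-|\pi_m(w)|_j+|w|_{j-1}.
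\end{equation}

Now fix a state $\sigma=(m,u)$ of a chain, and let $J^{(N)}$ denote the products of the cocycle $J\circ m$. Define
\[
P_N(x,w)=\pi_{m(x)}\circ\pi_{m(Tx)}\circ\dots\circ\pi_{m(T^{N-1}x)}(w).
\]
For a concatenation $ww'$, the word $P_N(x,ww')$ begins with $P_N(x,w)$. Also, \eqref{pull} gives $|\pi_{m(x)}(w)|_j\le M+|w|_{j-1}$. Consequently, for all words $w,w'$,
\begin{equation}\label{prefix}
|P_N(x,w)|\le|P_N(x,ww')|\le d^2M\qquad(N\ge d).
\end{equation}

For $g\in\Low$ and $1\le j<d$, put $\omega_j(g)=ge_1\wedge\dots\wedge ge_j$. Since the matrices $J$ are upper triangular, \eqref{pull} implies
\begin{equation}\label{flag}
\R\,\omega_j([P_N(x,w)])=\R\,\big({\wedge^j}J^{(N)}(x)\big)^{-1}\omega_j([w]).
\end{equation}
The coordinate of $\omega_j(g)$ on $e_1\wedge\dots\wedge e_j$ is $1$, and its coordinate on $e_1\wedge\dots\wedge e_{j-1}\wedge e_{j+1}$ is $g_{j+1,j}$. Hence:
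\begin{itemize}
\item[$(\ast)$] On bounded subsets of $\Low$, the number $\chi(g)$ is a uniformly continuous function of the lines $\R\,\omega_1(g),\dots,\R\,\omega_{d-1}(g)$.
\end{itemize}

The next lemma says that an arbitrarily light word can have a pullback of almost maximal weight.

\begin{lemma}\label{heavy}
Suppose that $\sigma$ is separated, and let $\eta,\varepsilon>0$. There are a word $v$ with $|v|\le\eta$ and an integer $N\ge d$ such that
\[
|P_N(x,w)|\le|P_N(x,v)|+\varepsilon
\]
for every $x\in X$ and every word $w$ with $|w|\le M$.
\end{lemma}

\begin{proof}
Let $c_j(g)$ be the coordinate of $\omega_j(g)$ on $f_j=e_{d-j+1}\wedge\dots\wedge e_d$. This polynomial on $\Low$ is nonzero: it equals $1$ if $ge_k=e_k+e_{k+d-j}$ for $k\le j$. So $c_1\cdots c_{d-1}$ is nonzero as well.

The matrices $y_i(s)$ with $s\in\R$ generate $\Low$. Thus for each $g\in\Low$ there are indices $i_1,\dots,i_r$ such that
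\[
(s_1,\dots,s_r)\longmapsto\prod_jc_j\big(g\,y_{i_1}(s_1)\cdots y_{i_r}(s_r)\big)
\]
is a nonzero polynomial. It is then nonzero for some arbitrarily small positive parameters. Taking $g=I$, we get a word $v$ with $|v|\le\min(\eta,1)$ and $c_j([v])\ne0$ for all $j$. By compactness of $\{g\in\Low:\|g\|\le e^M\}$, there is $c>0$ such that the family
\[
\mathcal W=\{w:\ |w|\le M+1\text{ and }|c_j([w])|\ge c\text{ for all }j\}
\]
contains $v$ and contains an extension $ww'$ of every word $w$ with $|w|\le M$. By \eqref{prefix}, it suffices to show that $|P_N(x,w)|-|P_N(x,v)|\to0$ as $N\to\infty$, uniformly in $x\in X$ and $w\in\mathcal W$.

Fix $j$, and let $Y\subset\wedge^j\R^d$ be spanned by the standard basis vectors other than $f_j$. The matrix
\[
B(x)=(m_{d-j+1}\cdots m_d)(x)\,\big({\wedge^j}J(m(x))\big)^{-1}
\]
is triangular, preserves $Y$, and maps $f_j$ into $f_j+Y$. Because $\sigma$ is separated, the logarithm of each of its diagonal entries on $Y$ has negative integral for every $\mu\in\MT$.

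Put $B_N(x)=B(x)B(Tx)\cdots B(T^{N-1}x)$. Each entry of $B_N(x)|_Y$ is a sum of polynomially many terms. Each term is a product of boundedly many off-diagonal entries and boundedly many runs of a single diagonal entry. The runs decay exponentially in their length, by Lemma~\ref{mane}. So $B_N(x)|_Y\to0$ uniformly. Hence, uniformly in $x$ and $w\in\mathcal W$,
\[
B_N(x)\,\omega_j([w])=c_j([w])\big(B_N(x)f_j+o(1)\big),\qquad\|B_N(x)f_j\|\ge1 .
\]
By \eqref{flag}, the angle between the lines $\R\,\omega_j([P_N(x,w)])$ and $\R\,\omega_j([P_N(x,v)])$ tends to zero uniformly. The matrices of these pullbacks are bounded by \eqref{prefix}, so $(\ast)$ finishes the proof.
\end{proof}

\subsection{Locking}
We now insert the pullback of $v$ along the orbit segments that start near $Z$. This uses up almost all the weight available there.

\begin{prop}\label{lock}
Let $\alpha,\varepsilon>0$, and let $\sigma$ be a separated state at the end of a finite chain of total loss at most $1-\alpha$. Let $W$ be an open neighbourhood of $Z$. There are a finite extension of the chain, ending at a state $\widehat\sigma$, an open set $W'$ with $Z\subset W'\subset W$, an integer $N\ge1$, a number $\gamma>0$ and a continuous function $\beta\colon X\to[0,1]$ with the following properties.
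\begin{enumerate}
\item The new moves have total loss at most $\alpha$, and they satisfy $\sum|\delta|\le\alpha$ outside $T^{-1}W$.
\item $\ell_j(\sigma,\mu)-\varepsilon\le\ell_j(\widehat\sigma,\mu)\le\ell_j(\sigma,\mu)$ for all $j$ and $\mu$.
\item $\beta=1$ on $W'$, $\supp\beta\subset W$, and the sets $T^k\supp\beta$, $0\le k\le N$, are pairwise disjoint.
\item Extend the chain beyond $\widehat\sigma$ in any way, and take sums over the moves after $\widehat\sigma$. If $x\in W'$ and $\sum|\delta(T^kx)|\le\gamma$ for each $0\le k<N$, then $\sum t(x)\le\varepsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\sigma=(m,u)$. Apply Lemma~\ref{heavy} with $\eta=\alpha(2M)^{-d}$ and $\varepsilon/2$, obtaining $v=((i_1,s_1),\dots,(i_r,s_r))$ and $N$. Choose $Q\ge N+2$ with $2d(N+1)\log M\le\varepsilon Q$. Since $Z$ is a marker, it has an open neighbourhood $V\subset W$ such that $V,TV,\dots,T^{Q-1}V$ are pairwise disjoint. Let $\beta$ have compact support in $V$ and equal $1$ on an open neighbourhood $W'$ of $Z$. This gives (3).

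For $x\in V$, let $w_N(x)$ be the word $v$ with all its parameters multiplied by $\beta(x)$, and put
\[
w_k(x)=\pi_{m(T^kx)}(w_{k+1}(x))\qquad(k=N-1,\dots,0).
\]
Let $t_a(T^kx)$ be the $a$-th parameter of $w_k(x)$ for $x\in V$ and $0\le k\le N$, and let $t_a=0$ elsewhere. These functions are continuous. We perform in order the moves with indices $i_a$ and parameters $t_a$. There are three regions to consider.
\begin{itemize}
\item On $T^kV$ with $0\le k<N$, the definition of $\pi$ shows that the moves are allowed and that $t_a^*=t_a\circ T$. The defects vanish.
\item On $T^NV$, the parameters add up to at most $\eta\le1/(2M)$. So the moves are allowed and all $m_j$ remain at least $1/(2M)$, hence at most $(2M)^{d-1}$. Here $\delta_a=-t_a^*$ and $t_a^*\le(2M)^ds_a$.
\item Elsewhere $t_a^*=0$. So $\delta_a=t_a\circ T$ is nonnegative, and it vanishes outside $T^{-1}V$.
\end{itemize}
This proves (1). The map $m$ has changed only on $V\cup\dots\cup T^NV$, which has measure at most $(N+1)/Q$ for every $\mu\in\MT$. Lemma~\ref{bounds} and the choice of $Q$ give (2). Writing $\widehat\sigma=(\widehat m,\widehat u)$, we also have
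\begin{equation}\label{used}
\chi(\widehat u(x))-\chi(u(x))=|P_N(x,v)|\qquad(x\in W').
\end{equation}

It suffices to prove (4) for a finite extension, ending at $\sigma'=(m',u')$. Put $g=u^{-1}u'$. At each point, $g$ is the matrix of a word of weight at most $M$. Let $x$ be as in (4), and write $g(T^Nx)=[w]$ with $|w|\le M$. Consider
\[
\widetilde J=u(T^Nx)^{-1}A_{\sigma'}^{(N)}(x)\,u(x).
\]
The matrix $[w]^{-1}\widetilde Jg(x)$ is a product of matrices $J(m')$, so it is upper triangular. Therefore
\begin{equation}\label{flag2}
\R\,\omega_j(g(x))=\R\,({\wedge^j}\widetilde J)^{-1}\omega_j([w]).
\end{equation}
At the points $x,\dots,T^{N-1}x$ we have $A_{\widehat\sigma}=A_\sigma$, and hence $\|A_{\sigma'}-A_\sigma\|\le C\gamma$. As $N$ is fixed, $\widetilde J$ tends to $J^{(N)}(x)$ when $\gamma\to0$, uniformly in $x$ and in the extension. Compare \eqref{flag2} with \eqref{flag} and apply $(\ast)$. For small enough $\gamma$ we obtain
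\[
\chi(g(x))\le|P_N(x,w)|+\varepsilon/2\le|P_N(x,v)|+\varepsilon .
\]
Subtracting \eqref{used} gives $\sum t(x)=\chi(u'(x))-\chi(\widehat u(x))\le\varepsilon$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda$ be admissible, and let $g$ be given by Lemma~\ref{approx}(1). Multiplying a cocycle by $e^{g/d}$ adds $\Lambda_d/d$ to each exponent. So we may assume that $\Lambda_d=0$ and $d\ge2$. Take $F^n$ and $\ell^n$ from Lemma~\ref{approx}(2), and a marker $Z$ from Lemma~\ref{marker}. Define $\sigma_0=(m^0,I)$ by $m_j^0=\exp(F^0_j-F^0_{j-1})$, where $F_0^0=F_d^0=0$.

We build an infinite chain in stages. At the end of stage $k$ we will have a state $\sigma_k$, an open neighbourhood $W_k$ of $Z$, an integer $n_k$ and a number $\alpha_{k+1}>0$ such that $\ell(\sigma_k,\cdot)=\ell^{n_k}$ and
\begin{equation}\label{residual}
\ell_j^{n_k}(\mu)-\Lambda_j(\mu)<\frac{\alpha_{k+1}}{dM}\quad\text{for all $j$, whenever }\mu(W_k)=0 .
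\end{equation}
Stage $k$ will have loss at most $\alpha_k$, and $\alpha_{k+1}\le\alpha_k/2$. We start with $W_0=X$, $n_0=0$ and $\alpha_1=1/4$.

\emph{Stage $k$, first half.} Apply Proposition~\ref{lock} to $\sigma_{k-1}$, $W_{k-1}$, $\alpha_k$ and a number $\varepsilon_k\le2^{-k}$. Call the resulting objects $\widehat\sigma_k=(\widehat m,\widehat u)$, $W_k$, $N_k$, $\gamma_k$ and $\beta_k$. By property (2) and compactness of $\MT$, we may take $\varepsilon_k$ so small that $\widehat\sigma_k$ is separated and
\[
\ell^{n_{k-1}+1}<\ell(\widehat\sigma_k,\cdot)\le\ell^{n_{k-1}} .
\]
Put $\alpha_{k+1}=\min(\alpha_k/2,\gamma_k/4)$. Since $W_k$ is sweeping, the measures with $\mu(W_k)=0$ are convex combinations of finitely many periodic measures. So we can choose $n_k>n_{k-1}$ satisfying \eqref{residual}.

\emph{Stage $k$, second half.} The function $\log(\widehat m_1\cdots\widehat m_j)-F_j^{n_k}$ has positive integral for every $\mu\in\MT$. By \eqref{residual} at stage $k-1$, this integral is less than $\alpha_k/(dM)$ when $\mu(W_{k-1})=0$. Lemma~\ref{local} gives a cohomologous function $\psi_j\ge0$ which is at most $\alpha_k/(dM)$ outside $W_{k-1}$. Put
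\[
\varphi_j=\psi_j\Big(1-\sum_{l=1}^{N_k}\beta_k\circ T^{-l}\Big)+\beta_k\sum_{l=1}^{N_k}\psi_j\circ T^l .
\]
This function is cohomologous to $\psi_j$. By property (3), it is nonnegative, it is at most $\psi_j$ outside $W_{k-1}$, and it vanishes on $T^lW_k$ for $1\le l\le N_k$.

Proposition~\ref{lowerall} now leads from $\widehat\sigma_k$ to a state $\sigma_k$ with $\ell(\sigma_k,\cdot)=\ell^{n_k}$. The defects of these moves are nonnegative. They add up to at most $\alpha_k$ outside $T^{-1}W_{k-1}$, and they vanish on $T^lW_k$ for $0\le l<N_k$. This completes stage $k$.

\emph{Convergence.} Let $D_k$ be the sum of $|\delta|$ over all moves of the stages after $k$. The sets $W_k$ are nested, so
\[
D_k\le\sum_{l>k}2\alpha_l\le4\alpha_{k+1}\le\gamma_k\qquad\text{outside }T^{-1}W_k .
\]
Let $x\in W_k$ and $0\le l<N_k$. Then $T^lx\notin T^{-1}W_k$, and the defects of the second half of stage $k$ vanish at $T^lx$. So property (4) applies, and the parameters of all moves after $\widehat\sigma_k$ add up to at most $\varepsilon_k$ at $x$. For any move, $|\delta(T^{-1}x)|$ is at most $t(x)$ plus the loss of the move. Therefore
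\[
D_k\le\varepsilon_k+2\alpha_{k+1}\qquad\text{on }T^{-1}W_k .
\]
Thus $\sup D_k\to0$. By Lemma~\ref{bounds}, the cocycles $A_{\sigma_k}$ converge uniformly to a continuous cocycle $A\colon X\to\SL(d,\R)$.

\emph{The exponents of the limit.} By Lemma~\ref{bounds}, the states $\sigma_k$ converge pointwise to a pair $(m,u)$ of Borel maps, with $\log m_j$ and $u^{\pm1}$ bounded. We have
\[
A(x)=u(Tx)\,J(m(x))\,u(x)^{-1}\qquad(x\in X).
\]
Dominated convergence gives $\int\log m_j\dd\mu=\lambda_j(\mu)$ for all $j$ and all $\mu\in\MT$. A bounded conjugacy preserves exponents, and $J\circ m$ is triangular. Since $\lambda(\mu)\in\mathfrak a^+$, it follows that $\lambda_j(A,\mu)=\int\log m_j\dd\mu$ for ergodic $\mu$. Both sides of this equality respect the ergodic decomposition. Hence $\lambda(A,\mu)=\lambda(\mu)$ for every $\mu\in\MT$.
\end{proof}

\section{Directions for further research}\label{further}

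\subsection{Realization fails for some homeomorphisms}
Let $T$ be the identity of $[0,1]$. The top exponent of the Dirac measure at $x$ is the logarithm of the spectral radius of $A(x)$, which is continuous in $x$. So the admissible map $\mu\mapsto(\mu(\{0\}),-\mu(\{0\}))$ is not a Lyapunov spectrum. On the other hand, our proof works for every homeomorphism that has a marker.

\begin{qstn}
Does Theorem~\ref{main} hold for every homeomorphism without periodic points?
\end{qstn}

\subsection{Non-invertible dynamics}
In Lemma~\ref{lower}, the function $G$ depends on the future of an orbit and $\xi$ also depends on its past. So the construction does not descend from a natural extension.

\begin{qstn}
Which admissible maps are Lyapunov spectra of continuous cocycles over a one-sided full shift?
\end{qstn}

\subsection{More regular cocycles}
Let $T$ be a full shift. In the proof of Corollary~\ref{sets}, the set $\mathcal K$ can be chosen to contain no periodic measure. If $S$ has more than one point, then Kalinin's theorem \cite{K} shows that the resulting spectrum is not that of a H\"older cocycle.

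\begin{qstn}
Which admissible maps are Lyapunov spectra of H\"older cocycles over a full shift?
\end{qstn}

\end{document}
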